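\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{Elliptic curves of rank zero over $S_n$-fields of every degree}
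\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with a rational isogeny of odd prime degree $p$, and let $n\geq 2$. Under a local condition at $p$ and at the bad primes, we prove that if the $p$-Selmer group of $E$ vanishes over $\Q$, then it vanishes over infinitely many totally real fields of degree $n$ with Galois group $S_n$. For $p=3$, this applies to a positive proportion of the quadratic twists of any such curve. Without the local condition, we obtain Conjecture A of Coates--Sujatha over infinitely many $S_n$-fields, and also Mazur's finite generation conjecture under the hypotheses of Greenberg--Vatsal. The proof places the $L$-values of all totally real algebras of degree $n$ in one modular form. The $q$-expansion principle then carries their indivisibility by $p$ from the split algebra $\Q^n$ to fields.
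\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over $\Q$. It is easy to write down number fields over which the rank of $E$ increases, and much harder to find fields of a prescribed type over which it does not. By an \emph{$S_n$-field} we mean a number field of degree $n$ whose Galois closure has group $S_n$. Lemke Oliver and Thorne \cite{LOT} showed that the rank increases over infinitely many $S_n$-fields, and they predict that it stays the same over half of them. The weakest form of this prediction is the following question: \emph{are there infinitely many $S_n$-fields $K$ such that $E(K)$ and $E(\Q)$ have the same rank?}

For $n=2$ this is a classical question on quadratic twists, and the answer is yes. If $E$ has a rational point of order $p$, Frey \cite{Frey} related the $p$-Selmer groups of its twists to class groups of quadratic fields. Kohnen--Ono \cite{KO} and Bruinier \cite{Bruinier} studied the indivisibility by $p$ of such invariants through modular forms of half-integral weight. In higher degree, Mazur and Rubin \cite{MR} treated cyclic extensions. There are further results for abelian extensions by Fischer--Nordentoft \cite{FN}, for certain metabelian extensions and extensions of prime power degree by Pathak--Ray \cite{PR1,PR2}, and for quartic fields by Keliher \cite{Keliher}. All these extensions are solvable. We know of no earlier example of a curve without complex multiplication for which the question has been answered for every $n$.

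\medskip

We answer it, in all degrees, for a class of curves with an isogeny.

\begin{Theorem}\label{main}
Let $E/\Q$ be an elliptic curve of conductor $N$, with a rational isogeny $E\to E'$ of odd prime degree $p$. Assume that $\Sel_p(E/\Q)=0$ and that
\begin{equation}\tag{H}
E(\Q_\ell)[p]=E'(\Q_\ell)[p]=0\quad\text{for every prime }\ell\mid Np.
\end{equation}
Let $n\geq2$ and let $S$ be a finite set of primes. Then there are infinitely many totally real $S_n$-fields $K$, in which every prime of $S$ splits completely, such that $\Sel_p(E/K)=0$. In particular $E(K)$ is finite and $\Sh(E/K)[p^\infty]=0$.
\end{Theorem}

The hypotheses are met by curves with infinitely many different $j$-invariants. We write $E^{(d)}$ for the quadratic twist of $E$ by $d$.

\begin{Corollary}\label{cor_twists}
\begin{enumerate}[label=(\roman*)]
\item Let $E/\Q$ be any elliptic curve with a rational $3$-isogeny. For a positive proportion of the squarefree integers $d$, and for every $n\geq2$, the group $\Sel_3(E^{(d)}/K)$ vanishes for infinitely many totally real $S_n$-fields $K$.
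\item For every $n\geq 2$, the group $\Sel_5(X_0(11)^{(-3)}/K)$ vanishes for infinitely many totally real $S_n$-fields $K$.
\end{enumerate}
\end{Corollary}

The method also applies to the cyclotomic $\Z_p$-extension $K_\infty$ of $K$. Mazur \cite{Mazur} conjectured that $E(K_\infty)$ is finitely generated. For $K$ abelian over $\Q$ this is a theorem of Kato and Rohrlich \cite{Kato,Rohrlich}. When the $\mu$-invariant vanishes it passes to Galois $p$-extensions, by Hachimori--Matsuno \cite{HM}. Conjecture A of Coates and Sujatha \cite{CS} asserts that the Pontryagin dual of the fine Selmer group of $E$ over $K_\infty$ is finitely generated over $\Z_p$. The next result uses neither (H) nor the vanishing of $\Sel_p(E/\Q)$.

\begin{Theorem}\label{main_iwasawa}
Let $E/\Q$ be an elliptic curve with a rational isogeny $\phi$ of odd prime degree $p$. There is a constant $C=C(E,p)$ with the following property. For every $n\geq2$ and every finite set of primes $S$, there are infinitely many totally real $S_n$-fields $K$, in which every prime of $S$ splits completely, such that:
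\begin{enumerate}[label=(\roman*)]
\item $\dim_{\F_p}\Sel_p(E/K)\leq Cn$;
\item Conjecture A holds for $E$ over $K_\infty$;
\item if $E$ has good ordinary or multiplicative reduction at $p$, and $\ker\phi$ is either odd and unramified at $p$ or even and ramified at $p$, then the dual of $\Sel_{p^\infty}(E/K_\infty)$ is finitely generated over $\Z_p$, and $E(K_\infty)$ is finitely generated of rank at most $Cn$.
\end{enumerate}
\end{Theorem}

The hypothesis in (iii) is the one under which Greenberg and Vatsal \cite{GV} treated the case $K=\Q$.

\begin{remark}
We do not answer the question for all elliptic curves, since the isogeny is essential to our argument. We also obtain only infinitely many fields, and not the predicted positive proportion.
\end{remark}

The proof has three steps.

The first step (\S\ref{sec_series}) is to construct a modular form whose coefficients are sums of $L$-values of the algebras $\Q[t]/(f)$, where $f$ runs over the real-rooted polynomials of degree $n$. For $n=2$ this is essentially Cohen's Eisenstein series \cite{Cohen}. As in Siegel \cite{Siegel}, the $L$-values appear as constant terms of Hilbert Eisenstein series restricted to the diagonal. We prove modularity by induction on the size of a Jacobi matrix, in analogy with the evaluations of Selberg-type integrals by Anderson \cite{Anderson} and Dumitriu--Edelman \cite{DE}. The induction is expressed through the orbital integrals of Jacquet--Rallis \cite{JR}, on which we let the Weil representation act as W.~Zhang does in \cite{Zhang}.

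The second step (\S\ref{sec_transfer}) starts from a polynomial with $n$ rational roots, whose $L$-value is the $n$th power of a Dirichlet $L$-value. We show that a Fourier transform at an auxiliary prime links split polynomials to Eisenstein polynomials, with an explicit $p$-adic cost which is usually zero. The $q$-expansion principle then gives a field with a comparable $L$-value (Theorem \ref{thm_L}). For $n=2$, this is close to the argument of Bruinier \cite{Bruinier}.

The third step (\S\ref{sec_iwasawa} and \S\S\ref{sec_main}--\ref{sec_rest}) passes from $L$-values to Selmer groups, by Wiles' main conjecture \cite{Wiles} and descent along the isogeny.

\section*{Notation}

Throughout, $p$ is an odd prime. We fix an isomorphism $\C\simeq\overline{\Q}_p$ and write $\ord$ for the valuation with $\ord(p)=1$. A \emph{unit} is a number of valuation $0$. We write $\A$ for the ring of \emph{finite} adeles of $\Q$, and $\Sch$ for spaces of locally constant functions with compact support. We write $\psi$ for the finite part of the character of the adeles which is trivial on $\Q$ and equals $e^{2\pi ix}$ at infinity. Additive Haar measures are self-dual. Measures on general linear groups and on tori give volume $1$ to the standard maximal compact subgroups.

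Let $k\geq3$, and let $\varepsilon$ be a primitive Dirichlet character with $\varepsilon(-1)=(-1)^k$. Let $\xi:\A^\times\to\C^\times$ be the finite part of the Hecke character with $\xi_\ell(\ell)=\varepsilon(\ell)\ell^{k-1}$ at the unramified primes. Put $\xi^\vee=\xi^{-1}|\cdot|$, so that $\xi^\vee(a)=a^{-k}$ for $a\in\Q^\times$. Put also $\xi_s=\xi|\cdot|^s$.

For an \'etale $\Q_\ell$-algebra $A$, let $L_\ell(\xi,A)$ be the value at $0$ of the local $L$-factor of $\xi_\ell\circ\N$, where $\N$ is the norm. Both $L_\ell(\xi,A)$ and $L_\ell(\xi^\vee,A)$ are finite and non-zero. If $A$ is a product of totally real fields, then $L(1-k,\varepsilon,A)$ denotes the product of the values at $1-k$ of the primitive $L$-functions of $\varepsilon\circ\N$ over these fields. It lies in $\Q(\varepsilon)$ by the Siegel--Klingen theorem.

\section{Analytic background}

\subsection{Modular forms}

Let $\M_\kappa$ be the space of holomorphic modular forms of integral weight $\kappa$ on all congruence subgroups of $\SL_2(\Z)$, and write $q^a=e^{2\pi ia\tau}$. The group $\SL_2(\A)$ acts on $\M_\kappa$ by right translation, compatibly with products. An element $g\in\SL_2(\widehat\Z)$ acts on forms of level $\Gamma(M)$ by $|_\kappa\gamma$, where $\gamma\in\SL_2(\Z)$ is congruent to $g^{-1}$ modulo $M$. For a finite set of primes $R$, let $w_R\in\SL_2(\widehat\Z)$ be equal to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ at the primes of $R$ and to $1$ elsewhere. We write $w_p$ for $w_{\{p\}}$.

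We use the following form of the $q$-expansion principle \cite[VII, Corollaire 3.12]{DR}. It puts no restriction on the level at $p$.

\begin{thm}\label{thm_qexp}
Let $G\in\M_\kappa$ have Fourier coefficients in a cyclotomic field, and suppose that $p\notin R$. Then the minimum of $\ord$ on the Fourier coefficients is the same for $G$ and for $w_RG$.
\end{thm}

If $W$ is a rational quadratic space of even dimension, then $\SL_2(\A)$ acts on $\Sch(W\otimes\A)$ by the Weil representation. The element $w_R$ acts by the Fourier transform at the primes of $R$, multiplied by a Weil index. This index is $1$ if $W$ is split. It is also $1$ if the primes of $R$ are odd and $W$ has a self-dual lattice at each of them.

For $\varphi\in\Sch(\A)$, put $\theta_\varphi=\sum_{a\in\Q}\varphi(a)q^{a^2/2}$, and put $\vartheta=\sum_{a\in\Z}q^{a^2/2}$. The product $\vartheta\theta_\varphi$ is a theta series for the form $(a^2+a'^2)/2$. Hence, for $2\notin R$,
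\begin{equation}\label{eq_theta}
\vartheta\theta_\varphi\in\M_1,\qquad w_R(\vartheta\theta_\varphi)=\vartheta\theta_{\widehat\varphi},
\end{equation}
where $\widehat\varphi$ is the Fourier transform at $R$ for the pairing $\psi(aa')$. The factor $\vartheta$ serves only to keep all weights integral.

\subsection{Eisenstein series}

Let $A$ be a product of totally real fields, of total degree $n$, and let $A_\A=A\otimes\A$. We give $A^2$ the split quadratic form $\Tr(xy)$. For $\varphi\in\Sch(A_\A^2)$ and $\nu\in A^\times$, put
$$W(\nu,\varphi)=\int_{A_\A^\times}\varphi(h,\nu/h)\,\xi(\N h)\,d^\times h .$$

\begin{lem}\label{lem_eis}
There is an $\SL_2(\A)$-equivariant linear map $G:\Sch(A_\A^2)\to\M_{nk}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The constant term of $G(\varphi)$ is the value at $s=0$ of the analytic continuation of
$$2^{-n}\int_{A_\A^\times}\varphi(h,0)\,\xi_s(\N h)\,d^\times h.$$
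\item If $\varphi(x,y)=0$ whenever $x_py_p$ is not invertible in $A\otimes\Q_p$, then
$$G(\varphi)=\sum_{\nu\gg0}W(\nu,\varphi)\,q^{\Tr\nu}.$$
\end{enumerate}
\end{lem}

\begin{proof}
These are diagonal restrictions of the usual Hilbert Eisenstein series (see \cite[\S6]{DeRi}). We recall the computation.

Suppose first that $A$ is a field. The transform $\varphi^\sharp(c,d)=\int\varphi(x,c)\psi(\Tr xd)\,dx$ turns the Weil representation into right translation on row vectors. Put
$$G(\varphi)=\left(\frac{(k-1)!}{(-2\pi i)^k}\right)^n\sum_{(c:d)\in\mathbf P^1(A)}\N(c\tau+d)^{-k}\int_{A_\A^\times}\varphi^\sharp(hc,hd)\,\xi^\vee(\N h)\,d^\times h .$$
The series converges absolutely since $k\geq3$, and it defines an equivariant map to $\M_{nk}$. By Poisson summation in $d$, the terms with $c=1$ add up to
$$\sum_{\nu\gg0}\N\nu^{k-1}q^{\Tr\nu}\int\varphi(\nu/h,h)\,\xi(\N h)^{-1}d^\times h=\sum_{\nu\gg0}W(\nu,\varphi)\,q^{\Tr\nu}.$$
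By Tate's functional equation, the term $(0:1)$ is the number in (i). It vanishes under the hypothesis of (ii).

For general $A$, take the product over the factors of $A$ on pure tensors, and extend by linearity.
\end{proof}

\subsection{Zeta integrals of polynomials}\label{sec_zeta}

We use the following device several times. Let $H$ be a closed unimodular subgroup of $\mathcal G=\GL_n(\Q_\ell)$ or $\GL_n(\A)$, and let $\Omega\subset\mathcal G/H$ be compact. A \emph{cut-off} for $\Omega$ is a function $\alpha\in\Sch(\mathcal G)$ with $\int_H\alpha(gh)\,dh=1$ whenever $gH\in\Omega$. Such a function exists. For any integrable $I$ supported above $\Omega$, we have
\begin{equation}\label{eq_cutoff}
\int_{\mathcal G}I(g)\,dg=\int_H\int_{\mathcal G}\alpha(g)I(gh)\,dg\,dh .
\end{equation}

Let $M_n$ be the space of $n\times n$ matrices, $V$ the space of column vectors and $V^*$ the space of row vectors. The group $\GL_n$ acts on $\mathcal Y_n=M_n\times V\times V^*$ by
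$$g(X,x,y)=(gXg^{-1},gx,yg^{-1}),$$
and likewise on $M_n\times V$.

Let $f$ be a monic separable polynomial of degree $n$ over $\Q$ or $\Q_\ell$, and let $A_f$ be the quotient of the polynomial ring by $f$. We identify $V$ with $A_f$ by the basis $1,t,\dots,t^{n-1}$, and $V^*$ with $A_f$ by the trace form. Let $X_f$ be the matrix of multiplication by $t$. Its centralizer is $A_f^\times$, and $h(X_f,x,y)=(X_f,hx,y/h)$ for $h\in A_f^\times$.

The set of $g$ for which $gX_fg^{-1}$ lies in a given compact set is compact modulo the centralizer. Over $\Q_\ell$ this is Harish-Chandra's compactness lemma \cite{HC}, and it holds uniformly when $X_f$ is replaced by the nearby elements of $A_f$. It also holds over $\A$. Indeed, for almost all $\ell$ the order $\Z_\ell[t]/(f)$ is maximal, so its fractional ideals are principal.

For $\Psi\in\Sch((M_n\times V)(\Q_\ell))$, put
$$Z_\ell(f,\Psi,\xi_s)=\int_{\GL_n(\Q_\ell)}\Psi(g(X_f,1))\,\xi_s(\det g)\,dg .$$
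These integrals occur in Jacquet--Zagier \cite{JZ} and Yun \cite{Yun}. Let $\Psi_\ell^0$ be the characteristic function of $(M_n\times V)(\Z_\ell)$.

\begin{lem}\label{lem_zeta}
\begin{enumerate}[label=(\roman*)]
\item The integral converges absolutely if $|\xi_{s,\ell}(\ell)|<1$, and it equals $L_\ell(\xi_s,A_f)$ times a Laurent polynomial in $\ell^{-s}$. This rational function of $\ell^{-s}$ is locally constant in the separable polynomial $f$.
\item Suppose that $\xi_\ell$ is unramified, and put $u=\xi_{s,\ell}(\ell)$. Let $\Psi(X,x)=\beta(X)1_{\Z_\ell^n}(x)$, where $\beta$ is invariant under conjugation by $\GL_n(\Z_\ell)$. Then
\begin{equation}\label{eq_lattices}
Z_\ell(f,\Psi,\xi_s)=\sum_\Lambda\beta(X_f|\Lambda)\,u^{i(\Lambda)} .
\end{equation}
Here $\Lambda$ runs over the lattices of $A_f$ containing $1$, $X_f|\Lambda$ is the matrix of $X_f$ in a basis of $\Lambda$, and $\ell^{i(\Lambda)}$ is the generalized index $[\Lambda:\Z_\ell^n]$.
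\item Suppose that $\xi_\ell$ is unramified. The ratio $Z_\ell(f,\Psi_\ell^0,\xi_s)/L_\ell(\xi_s,A_f)$ lies in $\Z[u]$. It is $0$ if $f$ is not integral, and it is $1$ if $\Z_\ell[t]/(f)$ is the maximal order.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{eq_cutoff} with $H=A_f^\times$. The integral becomes a finite combination of Tate integrals on $A_f$, with coefficients in $\C[\ell^{\pm s}]$. This gives the first assertion.

A polynomial $f'$ near $f$ is the characteristic polynomial of some $X'\in A_f$ near $X_f$. We have $(X',1)=g'(X_{f'},1)$ with $g'$ near $1$. By uniform compactness, $\Psi(gX'g^{-1},x)=\Psi(gX_fg^{-1},x)$ for all $g$ and $x$, once $X'$ is close enough to $X_f$. This proves (i).

For (ii), put $\Lambda=g^{-1}\Z_\ell^n$. In (iii), the ratio lies in $\Z[[u]]$ by (ii) and is a Laurent polynomial by (i). If $f$ is not integral, no lattice is stable under $X_f$. If the order is maximal, the lattices which contribute are the inverses of its integral ideals.
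\end{proof}

From now on $Z_\ell(f,\Psi,\xi)$ denotes the value at $s=0$, and $Z_\ell(f,\Psi,\xi^\vee)$ is defined in the same way. We put
$$Z_\ell^*(f,\Psi)=Z_\ell(f,\Psi,\xi)/L_\ell(\xi,A_f).$$
Let $\mathcal P_n$ be the set of monic $f\in\Q[t]$ of degree $n$ with $n$ distinct real roots. Let $\Psi=\bigotimes\Psi_\ell$, with $\Psi_\ell=\Psi^0_\ell$ for almost all $\ell$. For $f\in\mathcal P_n$, the analogous integral over $\GL_n(\A)$ continues analytically to $s=0$, where its value is
\begin{equation}\label{eq_global}
Z(f,\Psi)=L(1-k,\varepsilon,A_f)\prod_\ell Z_\ell^*(f,\Psi_\ell).
\end{equation}

\section{A generating series of $L$-values}\label{sec_series}

\subsection*{Notation}
In this section $R$ is a finite set of odd primes different from $p$. We put $\kappa_n=n+kn(n-1)/2$. For $f\in\mathcal P_n$ we put $Q(f)=\frac12\Tr X_f^2$, which is half the sum of the squares of the roots. Only finitely many $f\in\mathcal P_n$ have a given denominator and $Q(f)$ below a given bound.

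Let $\Phi\in\Sch(\mathcal Y_n(\A))$. We write $\widehat\Phi$ for its Fourier transform in the variable $X$ at the primes of $R$, for the pairing $\psi(\Tr XY)$. We use the same notation on $M_n\times V$. For $g\in\SL_2(\A)$, we write $g\Phi$ for the Weil representation in the variables $(x,y)$, for the quadratic form $yx$. These two operations commute with each other and with the action of $\GL_n(\A)$.

For $z=(X,x,y)$, put $D_i(z)=\det(yX^{a+b}x)_{0\leq a,b<i}$. We call $\Phi$ \emph{admissible} if $\Phi(z)=0$ whenever $D_1\cdots D_n$ vanishes at the $p$-component of $z$. If $\Phi$ is admissible, then so are $\widehat\Phi$ and $w_R\Phi$.

\subsection{Jacobi matrices}

Let $\mathcal J_n\subset\mathcal Y_n(\Q)$ be the set of triples $(J,e_1,b_0e_1^*)$ with
$$J=\begin{pmatrix}a_1&b_1&&\\1&a_2&\ddots&\\&\ddots&\ddots&b_{n-1}\\&&1&a_n\end{pmatrix},\qquad a_i\in\Q,\quad b_0,\dots,b_{n-1}\in\Q_{>0}.$$

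\begin{lem}\label{lem_jacobi}
For $f\in\mathcal P_n$ and totally positive $\nu\in A_f$, the triple $(X_f,1,\nu)$ is $\SL_n(\Q)$-equivalent to a unique element of $\mathcal J_n$. This defines a bijection from the set of such pairs $(f,\nu)$ to $\mathcal J_n$.
\end{lem}

\begin{proof}
Orthogonalize $1,t,\dots,t^{n-1}$ for the positive form $\Tr(\nu xx')$, keeping the polynomials monic. This change of basis has determinant $1$. By the three-term recurrence for orthogonal polynomials, the resulting triple lies in $\mathcal J_n$.

Conversely, $J$ has the cyclic vector $e_1$, and it is self-adjoint for the positive diagonal form with entries $b_0,b_0b_1,\dots,b_0\cdots b_{n-1}$. So its characteristic polynomial $f$ lies in $\mathcal P_n$, and this form equals $\Tr(\nu xx')$ on $A_f$ for a unique totally positive $\nu$. The two constructions are inverse to each other, and $(f,\nu)$ is an invariant of the orbit.
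\end{proof}

\subsection{Modularity in two variables}

For $z\in\mathcal J_n$, put
$$O(z,\Phi)=\int_{\GL_n(\A)}\Phi(gz)\,\xi(\det g)\,dg .$$
The integrand has compact support, because the vectors $X^ix$ span $V$ and the vectors $yX^i$ span $V^*$. For admissible $\Phi$, consider the formal series
$$\mathcal F_n(\Phi)(\tau,\tau')=\vartheta(\tau)^n\sum_{z=(X,x,y)\in\mathcal J_n}O(z,\Phi)\,q^{\frac12\Tr X^2}(q')^{yx},$$
where $q'=e^{2\pi i\tau'}$.

We first group its terms by characteristic polynomial. Fix $f\in\mathcal P_n$. Choose a cut-off $\alpha$, relative to the centralizer of $X_f$, for the set of $g$ such that $gX_fg^{-1}$ lies in the projection of the support of $\Phi$. Put
$$\varphi_f(x,y)=\int\alpha(g)\,\Phi(g(X_f,x,y))\,\xi(\det g)\,dg,\qquad G_f(\Phi)=G(\varphi_f)\in\M_{nk}.$$
This definition does not require $\Phi$ to be admissible. The same $\alpha$ serves for all the $g\Phi$ with $g\in\SL_2(\A)$. So Lemma \ref{lem_eis} gives
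\begin{equation}\label{eq_equivariance}
g\,G_f(\Phi)=G_f(g\Phi).
\end{equation}
By \eqref{eq_cutoff}, the number $W(\nu,\varphi_f)$ is the orbital integral of $\Phi$ at $(X_f,1,\nu)$. If $\Phi$ is admissible, then Lemma \ref{lem_eis}(ii) applies to $\varphi_f$, since $D_n(X_f,x,y)=\mathrm{disc}(f)\,\N(xy)$. Lemma \ref{lem_jacobi} now gives
\begin{equation}\label{eq_regroup}
\mathcal F_n(\Phi)=\vartheta(\tau)^n\sum_{f\in\mathcal P_n}q^{Q(f)}\,G_f(\Phi)(\tau').
\end{equation}
The $f$ which contribute have bounded denominators. In particular, each coefficient of $\mathcal F_n(\Phi)$ is a finite sum.

\begin{prop}\label{prop_two}
If $\Phi$ is admissible, then $\mathcal F_n(\Phi)\in\M_{\kappa_n}\otimes\M_{nk}$, and
$$(w_R\otimes1)\mathcal F_n(\Phi)=\mathcal F_n(\widehat\Phi),\qquad(1\otimes w_R)\mathcal F_n(\Phi)=\mathcal F_n(w_R\Phi).$$
\end{prop}

\begin{proof}
We argue by induction on $n$. For $n=0$, the space $\mathcal Y_0$ is a point and $\mathcal F_0(\Phi)$ is a constant. Let $n\geq1$. Fix $b\in\Q_{>0}$, and let $F_b(\Phi)$ be the coefficient of $(q')^b$ in $\mathcal F_n(\Phi)$. We first show that
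\begin{equation}\label{eq_Fb}
F_b(\Phi)\in\M_{\kappa_n},\qquad w_RF_b(\Phi)=F_b(\widehat\Phi).
\end{equation}

Write $X=\left(\begin{smallmatrix}a&y'\\x'&X'\end{smallmatrix}\right)$ and $z'=(X',x',y')\in\mathcal Y_{n-1}$. Then
\begin{equation}\label{eq_split}
\tfrac12\Tr X^2=\tfrac12a^2+\tfrac12\Tr X'^2+y'x' .
\end{equation}
The triple $(X,e_1,be_1^*)$ lies in $\mathcal J_n$ if and only if $a\in\Q$ and $z'\in\mathcal J_{n-1}$. The family $e_1,Xe_1,\dots,X^ie_1$ differs from $e_1,x',\dots,X'^{i-1}x'$ by a unipotent substitution, and the same holds for row vectors. Therefore
\begin{equation}\label{eq_hankel}
D_{i+1}(X,e_1,be_1^*)=b^{i+1}D_i(z').
\end{equation}

The stabilizer of $(e_1,be_1^*)$ is $H=\GL_{n-1}$. It fixes $a$ and acts on $z'$ in the standard way. The orbit map identifies $\GL_n(\A)/H(\A)$ with the closed set $\{yx=b\}$ of adelic pairs $(x,y)$. So we may choose a cut-off $\alpha$ for the set of $g$ such that $g(e_1,be_1^*)$ lies in the projection of the support of $\Phi$. Put
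$$\Phi'(a,z')=\int\alpha(g)\,\Phi(g(X,e_1,be_1^*))\,\xi(\det g)\,dg .$$
Write $\Phi'=\sum_j\varphi_j\otimes\Phi_j$ as a finite sum, where the $\varphi_j\in\Sch(\A)$ are characteristic functions of disjoint non-empty sets. By \eqref{eq_hankel}, each $\Phi_j$ is admissible. By \eqref{eq_cutoff}, we have
$$O((X,e_1,be_1^*),\Phi)=\sum_j\varphi_j(a)\,O(z',\Phi_j).$$
Together with \eqref{eq_split}, this gives
$$F_b(\Phi)(\tau)=\sum_j(\vartheta\theta_{\varphi_j})(\tau)\cdot\mathcal F_{n-1}(\Phi_j)(\tau,\tau).$$
By induction, this is a modular form of weight $1+\kappa_{n-1}+(n-1)k=\kappa_n$.

The same cut-off serves for $\widehat\Phi$. Since \eqref{eq_split} is an orthogonal decomposition, we have
$$(\widehat\Phi)'=\sum_j\widehat{\varphi_j}\otimes w_R\widehat{\Phi_j}.$$
The second assertion of \eqref{eq_Fb} now follows from \eqref{eq_theta} and the induction hypothesis.

The function $\Phi$ is fixed by a compact open subgroup of $\SL_2(\A)$. By \eqref{eq_equivariance}, the forms $G_f(\Phi)$ therefore span a finite-dimensional space. Their constant terms vanish. Choose exponents $\beta_i>0$ and a basis $(G_i)$ of this space, dual to the coefficients of the $(q')^{\beta_i}$. By \eqref{eq_regroup},
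$$\mathcal F_n(\Phi)=\sum_iF_{\beta_i}(\Phi)\otimes G_i\in\M_{\kappa_n}\otimes\M_{nk}.$$
The formula for $w_R\otimes1$ follows from \eqref{eq_Fb}, applied to every $b$. The formula for $1\otimes w_R$ follows from \eqref{eq_equivariance} and \eqref{eq_regroup}.
\end{proof}

\subsection{Extracting the $L$-values}

Call a function $\Psi_\ell\in\Sch((M_n\times V)(\Q_\ell))$ \emph{special} if $\Psi_\ell(X,x)=(w_{\{\ell\}}\Phi_\ell)(X,x,0)$ for some $\Phi_\ell\in\Sch(\mathcal Y_n(\Q_\ell))$ supported in $\{D_1\cdots D_n\neq0\}$.

\begin{lem}\label{lem_special}
Let $f_0\in\mathcal P_n$ and let $\ell$ be any prime. Let $U$ be a sufficiently small compact open neighbourhood of $f_0$ among the monic polynomials of degree $n$ over $\Q_\ell$. Then there is a special $\Psi_\ell$ with $Z_\ell^*(f,\Psi_\ell)=1_U(f)$ for all separable $f$.
\end{lem}

\begin{proof}
Multiplying $\Phi_\ell$ by a locally constant function of the characteristic polynomial of $X$ multiplies $Z^*_\ell(f,\Psi_\ell)$ by the same function. By Lemma \ref{lem_zeta}(i), it is therefore enough to find a special $\Psi_\ell$ with $Z_\ell(f_0,\Psi_\ell,\xi)\neq0$.

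Put $A=A_{f_0}\otimes\Q_\ell$. All the $D_i$ are positive at $(X_{f_0},1,1)$. Let $\Phi_\ell$ be the characteristic function of a small compact open neighbourhood of this point. Define $\varphi\in\Sch(A^2)$ from $\Phi_\ell$ by the local analogue of the formula for $\varphi_f$. It is supported in $A^\times\times A^\times$.

By \eqref{eq_cutoff}, $Z_\ell(f_0,\Psi_\ell,\xi)$ is the Tate integral, against $\xi\circ\N$, of the Fourier transform of $y\mapsto\int\varphi(x,y)\,dx$. The gamma factor in Tate's local functional equation is finite and non-zero. So this integral is a non-zero multiple of
$$\iint\varphi(x,y)\,\xi^\vee(\N y)\,dx\,d^\times y=c\int_{A^\times}W(\nu,\varphi)\,\xi^\vee(\N\nu)\,d^\times\nu\qquad(c>0),$$
where
$$W(\nu,\varphi)=\int\Phi_\ell(g(X_{f_0},1,\nu))\,\xi(\det g)\,dg.$$
If $g(X_{f_0},1,\nu)=(X,x,y)$, then $g$ is the matrix with columns $x,Xx,\dots,X^{n-1}x$. So $g$, and then $\nu$, are close to $1$ on the support of the integrand. Both characters equal $1$ there, and the integral is positive.
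\end{proof}

\begin{prop}\label{prop_series}
Let $\Psi=\bigotimes\Psi_\ell$ with $\Psi_p$ special, and put
$$\Theta(\Psi)=\sum_{f\in\mathcal P_n}Z(f,\Psi)\,q^{Q(f)} .$$
Then $\vartheta^n\Theta(\Psi)\in\M_{\kappa_n}$, and $w_R(\vartheta^n\Theta(\Psi))=\vartheta^n\Theta(\widehat\Psi)$.
\end{prop}

\begin{proof}
Let $\Phi_p$ be as in the definition of a special function. For $\ell\neq p$, put $\Phi_\ell(X,x,y)=\Psi_\ell(X,x)1_{\Z_\ell^n}(y)$. Then $\Phi=\bigotimes\Phi_\ell$ is admissible, and $(w_p\Phi)(X,x,0)=\Psi(X,x)$.

By \eqref{eq_equivariance}, Lemma \ref{lem_eis}(i) and \eqref{eq_cutoff}, the constant term of $w_pG_f(\Phi)$ is $2^{-n}Z(f,\Psi)$. Here \eqref{eq_cutoff} is applied with $\xi_s$ for $\mathrm{Re}(s)$ large. Its inner integral is a finite combination of Schwartz functions with entire coefficients, so the identity continues to $s=0$. In the same way, the constant term of $w_pG_f(\widehat\Phi)$ is $2^{-n}Z(f,\widehat\Psi)$.

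Now apply $w_p$ to \eqref{eq_regroup} in the variable $\tau'$, and take the constant term in that variable. The result follows from Proposition \ref{prop_two}.
\end{proof}

\section{From split polynomials to $S_n$-fields}\label{sec_transfer}

\subsection*{Notation}
We fix $n\geq2$. For a prime $r\neq p$ not dividing the conductor of $\varepsilon$, put
$$d(r)=\ord\big((1-\varepsilon(r)r^{k-1})(1-\varepsilon(r)r^k)\big)\geq0 .$$

\subsection{A local Fourier transform}

\begin{prop}\label{prop_local}
Let $r>(n+1)^n$ be such a prime, and let $1\leq m\leq n$. There are a set $\mathcal E$ of monic polynomials over $\Z_r$ and a function $\Psi_r\in\Sch((M_n\times V)(\Q_r))$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $f\in\mathcal E$, the algebra $A_f$ is the product of $\Q_r^{n-m}$ and a totally ramified field of degree $m$.
\item We have $Z_r^*(f,\Psi_r)=1_{\mathcal E}(f)$ for all separable $f$.
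\item There is a polynomial $f$ with $n$ distinct roots in $\Q_r$ such that
$$\ord Z_r^*(f,\widehat{\Psi_r})\leq(m-1)\,d(r).$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta=\psi_r(1/r)$, a primitive $r$th root of unity. For an injection $\sigma:\{1,\dots,n-m\}\to\{1,\dots,n\}$, put $n_\sigma=\sum_i\sigma(i)(n+1)^{i-1}$. These $n!/m!$ integers are distinct modulo $r$. So the Vandermonde matrix $(\zeta^{jn_\sigma})$, with $1\leq j\leq n!/m!$, has unit determinant. We may therefore fix $j$ in this range such that
$$\Sigma=\sum_\sigma\zeta^{jn_\sigma}$$
is a unit. The integers $c_i=j(n+1)^{i-1}$, for $1\leq i\leq n-m$, are distinct and non-zero modulo $r$.

Let $\mathcal E$ be the set of monic $f$ of degree $n$ with
$$f\equiv(t^m-r)\prod_i(t-c_i)\pmod{r^2}.$$
For $f\in\mathcal E$, Hensel's lemma gives (i) and shows that $\Z_r[t]/(f)$ is maximal. Let $\Psi_r$ be the restriction of $\Psi_r^0$ to the pairs $(X,x)$ such that the characteristic polynomial of $X$ lies in $\mathcal E$. Then (ii) follows from Lemma \ref{lem_zeta}(iii).

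We prove (iii) by duality. Let $\mathcal D$ be the set of monic $f$ of degree $n$ such that $r^nf(t/r)$ is integral and congruent to $\prod_{i=1}^n(t-i)$ modulo $r$. These polynomials have $n$ distinct roots in $\Q_r$. Let $\beta$ be the characteristic function of the set of $X\in r^{-1}M_n(\Z_r)$ with characteristic polynomial in $\mathcal D$. Put $\Psi'(X,x)=\beta(X)1_{\Z_r^n}(x)$. We claim that
\begin{equation}\label{eq_parseval}
\int_{\mathcal D}Z_r(f,\widehat{\Psi_r},\xi)\,Z_r(f,\Psi',\xi^\vee)\,df=\int_{\mathcal E}Z_r(f,\Psi_r,\xi)\,Z_r(f,\widehat{\Psi'},\xi^\vee)\,df ,
\end{equation}
where $df$ is the additive measure on the coefficients.

The map $(h,f)\mapsto z=h(X_f,1)$ is an isomorphism of $\Z$-schemes onto the set of pairs $(X,x)$ with $x$ cyclic for $X$. This set has full measure. In these coordinates $dz=c\,|\det h|\,dh\,df$ for a constant $c>0$. Hence, for two functions $\Psi_1$ and $\Psi_2$,
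$$\iint\Psi_1(gz)\Psi_2(z)\,\xi_s(\det g)\,dz\,dg=c\int Z_r(f,\Psi_1,\xi_s)\,Z_r(f,\Psi_2,(\xi_s)^\vee)\,df .$$
Suppose that one of the two functions is supported above a compact set of separable polynomials. Then Lemma \ref{lem_zeta}(i) shows that both sides converge absolutely for $1/r<|\xi_{s,r}(r)|<1$. The Fourier kernel is symmetric and invariant under conjugation, so the left side is the same for $(\widehat{\Psi_r},\Psi')$ and for $(\Psi_r,\widehat{\Psi'})$. By local constancy, the two right sides are finite sums of rational functions of $r^{-s}$, with no pole at $s=0$. This proves \eqref{eq_parseval}.

Put $L=L_r(\xi,\Q_r)$ and $L^\vee=L_r(\xi^\vee,\Q_r)$, so that $\ord(LL^\vee)=-d(r)$. Put also $e=n(n-1)/2$. For $f\in\mathcal D$, the element $rt$ generates the maximal order of $A_f$. So \eqref{eq_lattices} gives
$$Z_r(f,\Psi',\xi^\vee)=\xi_r^\vee(r)^{-e}(L^\vee)^n .$$

Next, $\widehat\beta$ is supported on $M_n(\Z_r)$, where it is given by
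$$\widehat\beta(Y)=\sum_{\overline X}\zeta^{\Tr\overline X\,\overline Y}.$$
Here $\overline X$ runs over the matrices over $\F_r$ with eigenvalues $1,\dots,n$. This is an elementary case of the sums studied by Springer \cite{Springer}. Each $\overline X$ preserves exactly one complete flag on whose $i$th graded piece it acts by $i$. The $\overline X$ attached to a given flag form a coset of the nilradical of its stabilizer. Their contribution is $0$ unless $\overline Y$ preserves the flag. In that case it is $r^e\zeta^{\sum_i iy_i}$, where $y_i$ is the eigenvalue of $\overline Y$ on the $i$th graded piece.

Suppose that $Y\in M_n(\Z_r)$ has its characteristic polynomial in $\mathcal E$. Then $\Z_r^n$ is free of rank one over the maximal order $\Z_r[Y]$, so $\overline Y$ has a cyclic vector. Its invariant flags thus correspond bijectively to the orderings of the multiset $\{0,\dots,0,c_1,\dots,c_{n-m}\}$, that is, to the injections $\sigma$. Hence $\widehat\beta(Y)=r^e\Sigma$. For $f\in\mathcal E$, formula \eqref{eq_lattices} now gives
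$$Z_r(f,\widehat{\Psi'},\xi^\vee)=r^e\Sigma\,(L^\vee)^{n-m+1},\qquad Z_r(f,\Psi_r,\xi)=L^{n-m+1}.$$

The volume of $\mathcal E$ is a power of $r$. Dividing \eqref{eq_parseval} by $(LL^\vee)^n$, we obtain
$$\int_{\mathcal D}Z_r^*(f,\widehat{\Psi_r})\,df=(\text{unit})\cdot(LL^\vee)^{1-m}.$$
The right side has valuation $(m-1)d(r)$. The left side is a finite sum of values of the integrand, multiplied by powers of $r$. One of these values therefore satisfies (iii).
\end{proof}

\subsection{Indivisibility of $L$-values}

\begin{thm}\label{thm_L}
Let $S$ be a finite set of primes containing $p$ and the primes dividing the conductor of $\varepsilon$. Let $r_1,r_2,r_3\notin S$ be distinct primes larger than $(n+1)^n$. Then there is a totally real $S_n$-field $K$, in which every prime of $S$ splits completely and $r_1$ is totally ramified, such that
$$\ord L(1-k,\varepsilon,K)\leq n\ord L(1-k,\varepsilon,\Q)+(n-1)d(r_1)+(n-2)d(r_2)+d(r_3).$$
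\end{thm}

\begin{proof}
Let $B$ denote the right side. It is finite, because $L(1-k,\varepsilon,\Q)\neq0$. Put $R=\{r_1,r_2,r_3\}$. Apply Proposition \ref{prop_local} at $r_1,r_2,r_3$ with $m=n,\,n-1,\,2$ respectively. This gives functions $\Psi_r$ for $r\in R$.

By local constancy and weak approximation of the roots, there is a polynomial $f_0$ with $n$ distinct \emph{rational} roots which satisfies Proposition \ref{prop_local}(iii) at all three primes. Enlarge $S$, keeping it disjoint from $R$, so that $f_0$ is integral with invertible discriminant outside $S\cup R$.

For $\ell\notin S\cup R$, take $\Psi_\ell=\Psi^0_\ell$. For $\ell\in S$, take a special $\Psi_\ell$ with $Z_\ell^*(f,\Psi_\ell)=1_{U_\ell}(f)$, as in Lemma \ref{lem_special}. Here $U_\ell$ is a neighbourhood of $f_0$ whose elements have $n$ distinct roots in $\Q_\ell$. Put $\Psi=\bigotimes\Psi_\ell$.

Only finitely many $f\in\mathcal P_n$ satisfy $Q(f)=Q(f_0)$ and $Z(f,\widehat\Psi)\neq0$. We shrink $U_p$ to exclude all of them except $f_0$. The coefficient of $q^{Q(f_0)}$ in $\Theta(\widehat\Psi)$ is then
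$$Z(f_0,\widehat\Psi)=L(1-k,\varepsilon,\Q)^n\prod_{r\in R}Z_r^*(f_0,\widehat{\Psi_r}),$$
and its valuation is at most $B$.

On the other hand, \eqref{eq_global}, Lemma \ref{lem_zeta}(iii) and Proposition \ref{prop_local}(ii) give
\begin{equation}\label{eq_multiple}
Z(f,\Psi)\in L(1-k,\varepsilon,A_f)\cdot\Z[\varepsilon]\qquad(f\in\mathcal P_n).
\end{equation}
In particular $\Theta(\Psi)$ has coefficients in $\Q(\varepsilon)$. The series $\vartheta$ is invertible in $\Z[[q^{1/2}]]$, so multiplying by it does not change the least valuation of the coefficients. By Proposition \ref{prop_series} and Theorem \ref{thm_qexp}, some coefficient of $\Theta(\Psi)$ has valuation at most $B$. Thus $\ord Z(f,\Psi)\leq B$ for some $f\in\mathcal P_n$. By \eqref{eq_multiple}, we get $\ord L(1-k,\varepsilon,A_f)\leq B$.

Since $Z(f,\Psi)\neq0$, the polynomial $f$ lies in $U_\ell$ for $\ell\in S$, and in the set $\mathcal E$ at each prime of $R$. The ramification at these three primes is tame. Their inertia groups are therefore generated by an $n$-cycle, an $(n-1)$-cycle and a transposition. The Galois group of $f$ is doubly transitive and contains a transposition, so it is $S_n$. We take $K=A_f$.
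\end{proof}

\subsection{Iwasawa invariants}\label{sec_iwasawa}

Let $\chi:G_\Q\to\F_p^\times$ be an odd character. Let $\omega$ be the cyclotomic character modulo $p$, and put $\chi^*=\omega\chi^{-1}$. We use the same letters for the associated Galois modules and for the Teichm\"uller lifts. We write $H^1_\ur$ for the classes which are unramified at every finite place.

Let $K$ be a totally real field in which $p$ and the primes ramified in $\chi$ split completely. Put
$$\lambda(K)=\dim_{\F_p}H^1_\ur(K_\infty,\chi),$$
which may a priori be infinite. Deligne and Ribet \cite{DeRi} attach to $\chi^*$ a power series $\mathcal L_K\in\Z_p[[T]]$. We need the following two facts about it.

\begin{enumerate}[label=(\alph*)]
\item Let $\eta$ be a Dirichlet character of order $p^a>1$ and conductor $p^{a+1}$. Put $\varepsilon=\chi^*\eta\omega^{-3}$. There is a root of unity $\zeta$ of order $p^a$ such that, with $x=\zeta(1+p)^3-1$,
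$$\ord L(-2,\varepsilon,K)=\begin{cases}\ord\mathcal L_K(x)&\text{if }\chi\neq\omega,\\ \ord\mathcal L_K(x)-\ord x&\text{if }\chi=\omega.\end{cases}$$
This is the interpolation formula, in which the Euler factors at $p$ are units. We have $\ord x=\rho$, where $\rho=1/((p-1)p^{a-1})$.
\item The order of vanishing of $\mathcal L_K\bmod p$ at $T=0$ is $\lambda(K)$. Indeed, $\lambda(K)=\dim\mathcal X/p\mathcal X$, where $\mathcal X$ is the $\chi$-part of the unramified Iwasawa module of the CM field $K(\chi)$. By Wiles \cite[Theorems 1.2 and 1.4]{Wiles}, the module $\mathcal X$ and the series $\mathcal L_K$ have the same $\mu$- and $\lambda$-invariants. Moreover $\mathcal X$ has no non-zero finite submodule \cite[Proposition 13.28]{Washington}.
\end{enumerate}
By Ferrero--Washington \cite{FW}, $\lambda(\Q)$ is finite. If $\chi=\omega$, then $\mathcal L_\Q$ is invertible.

\begin{prop}\label{prop_lambda}
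Let $S$ be a finite set of primes. There are infinitely many totally real $S_n$-fields $K$, in which every prime of $S$ splits completely, such that
$$\lambda(K)\leq n\lambda(\Q)\quad\text{if }\chi\neq\omega,\qquad\lambda(K)\leq n-1\quad\text{if }\chi=\omega.$$
\end{prop}

\begin{proof}
We may assume that $S$ contains $p$ and the primes ramified in $\chi$. Let $b$ be the claimed bound, and choose $a$ so large that $b\rho<1$. We apply Theorem \ref{thm_L} with $k=3$ and with $\varepsilon$ as in (a). For $r\notin S$, modulo the maximal ideal we have
$$\varepsilon(r)r^2\equiv\chi(r)^{-1},\qquad\varepsilon(r)r^3\equiv\chi^*(r).$$

Suppose that $\chi\neq\omega$. Both $\chi$ and $\chi^*$ are non-trivial, and a group is never the union of two proper subgroups. So infinitely many primes $r$ have $d(r)=0$, and we choose the $r_i$ among them. Since $\ord\mathcal L_\Q(x)=\lambda(\Q)\rho$, we get a field $K$ with $\ord\mathcal L_K(x)\leq b\rho$.

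Suppose that $\chi=\omega$. We choose the $r_i$ to be primitive roots modulo $p^2$, so that $d(r_i)=\rho$. We get a field $K$ with
$$\ord\mathcal L_K(x)-\rho\leq-n\rho+(2n-2)\rho .$$
Again $\ord\mathcal L_K(x)\leq b\rho$.

If the coefficients of $1,T,\dots,T^b$ in $\mathcal L_K$ were all divisible by $p$, we would have $\ord\mathcal L_K(x)\geq\min(1,(b+1)\rho)>b\rho$. Hence $\lambda(K)\leq b$ by (b). Finally, $r_1$ ramifies in $K$ and can be taken arbitrarily large, so there are infinitely many such fields.
\end{proof}

\section{Proof of the main theorem}\label{sec_main}

Let $\phi:E\to E'$ be the isogeny and $\phi'$ its dual. By the Weil pairing, their kernels are $\chi$ and $\chi^*$ in some order, where $\chi$ is odd. For a number field $F$, let
$$\Sel_\chi(F)\subset H^1(F,\chi),\qquad\Sel_{\chi^*}(F)\subset H^1(F,\chi^*)$$
be the Selmer groups of the two isogenies. Their local conditions are exact annihilators of each other under local Tate duality. Outside $Np$ they are the unramified conditions.

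Hypothesis (H) says that $\chi$ and $\chi^*$ are both non-trivial on $G_{\Q_\ell}$ for every $\ell\mid Np$. By the local Euler characteristic formula, $H^1(\Q_\ell,\chi)=0$ for such $\ell\neq p$. At $p$, we get $\dim H^1(\Q_p,\chi)=1$, and this space has no non-zero unramified class. Let $\delta\in\{0,1\}$ be the dimension of the local condition for $\chi$ at $p$.

\begin{lem}\label{lem_descent}
Assume \textup{(H)}.
\begin{enumerate}[label=(\roman*)]
\item Let $F$ be a totally real field in which all primes dividing $Np$ split completely. If $\delta=0$ and $H^1_\ur(F,\chi)=0$, then $\Sel_p(E/F)=0$.
\item If $\Sel_p(E/\Q)=0$, then $\delta=0$ and $H^1_\ur(\Q,\chi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be as in (i). Neither curve has a point of order $p$ over $F$. So there is an exact sequence
\begin{equation}\label{eq_exact}
0\to\Sel_\phi(E/F)\to\Sel_p(E/F)\to\Sel_{\phi'}(E'/F),
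\end{equation}
and a similar one with $E$ and $E'$ exchanged. In the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}, only the places above $p$ contribute, since $\chi$ is odd. It gives
\begin{equation}\label{eq_GW}
\dim\Sel_\chi(F)-\dim\Sel_{\chi^*}(F)=\delta\,[F:\Q].
\end{equation}
If $\delta=0$, then $\Sel_\chi(F)=H^1_\ur(F,\chi)$. Now (i) follows from \eqref{eq_exact} and \eqref{eq_GW}.

In (ii), the group $\Sel_\phi(E/\Q)$ vanishes. Suppose that $\delta=1$. Then \eqref{eq_GW} gives $\dim\Sel_{\phi'}(E'/\Q)=1$, and the sequence for $E'$ gives $\dim\Sel_p(E'/\Q)=1$. But $E'(\Q)$ is finite of order prime to $p$, and $\Sh(E'/\Q)[p^\infty]$ is finite. So this dimension is even, by the alternating pairing of Cassels \cite{Cassels}. This contradiction shows that $\delta=0$. By \eqref{eq_GW}, both isogeny Selmer groups then vanish.
\end{proof}

We now prove Theorem \ref{main}. By Lemma \ref{lem_descent}(ii), we have $\delta=0$ and $H^1_\ur(\Q,\chi)=0$. By (H), we have $\chi\neq\omega$.

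We claim that $\lambda(\Q)=0$. Otherwise the pro-$p$ group $\mathrm{Gal}(\Q_\infty/\Q)$ would fix a non-zero element of $H^1_\ur(\Q_\infty,\chi)$. Since $H^0(\Q_\infty,\chi)=0$, this element descends to a class $c\in H^1(\Q,\chi)$, which is unramified outside $p$. The character $\chi$ has order prime to $p$, so it remains non-trivial over the cyclotomic $\Z_p$-extension of $\Q_p$. Over that field every unramified class therefore vanishes, and restriction from $\Q_p$ is injective. Hence $c$ is trivial at $p$. So $c\in H^1_\ur(\Q,\chi)=0$, a contradiction.

Add the primes dividing $Np$ to $S$. Proposition \ref{prop_lambda} gives infinitely many totally real $S_n$-fields $K$, completely split at $S$, with $\lambda(K)=0$. Since $K_\infty$ is totally real and $\chi$ is odd, restriction embeds $H^1_\ur(K,\chi)$ in $H^1_\ur(K_\infty,\chi)=0$. By Lemma \ref{lem_descent}(i), we get $\Sel_p(E/K)=0$. \qed

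\section{Proofs of Corollary \ref{cor_twists} and Theorem \ref{main_iwasawa}}\label{sec_rest}

\subsection{Proof of Corollary \ref{cor_twists}}

(i) Let $\Q(\sqrt a)$, with $a$ squarefree, be the field cut out by the kernel of the $3$-isogeny. It is unramified outside $3N$. For $E^{(d)}$, the two characters correspond to $\Q(\sqrt{ad})$ and $\Q(\sqrt{-3ad})$.

For each $\ell\mid6N$, fix the class of $d$ in $\Q_\ell^\times/\Q_\ell^{\times2}$ so that neither $ad$ nor $-3ad$ is a square. This is possible because there are at least four classes. At the other primes dividing $d$, both characters are ramified. So $E^{(d)}$ satisfies (H).

Exactly one of the two local conditions at $3$ is zero, and which one depends only on the class of $d$ at $3$. Fix the sign of $d$ so that the corresponding character is odd. Then $\delta=0$.

As $d$ varies subject to these conditions, the field cut out by $\chi$ runs through the imaginary quadratic fields with prescribed completions at the primes dividing $6N$. Its discriminant is a fixed multiple of $d$. In such a family, the $3$-torsion of the class group has average size $2$, by the Davenport--Heilbronn theorem with local conditions \cite[Corollary 4]{BV}. So at least half of these fields have class number prime to $3$, which means that $H^1_\ur(\Q,\chi)=0$. For these $d$, Lemma \ref{lem_descent}(i) gives $\Sel_3(E^{(d)}/\Q)=0$, and Theorem \ref{main} applies.

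(ii) The curve $E=X_0(11)^{(-3)}$ has conductor $99$. Since $X_0(11)[5]\simeq\Z/5\Z\oplus\mu_5$, we have $E[5]\simeq\chi\oplus\chi\omega$, where $\chi$ is the character of $\Q(\sqrt{-3})$. Both characters are ramified at $3$, and both take the value $-1$ at $11$. At $5$ we have $\chi(5)=-1$, while $\chi\omega$ is ramified. So (H) holds.

The isogeny with kernel $\chi$ is \'etale over $\Z_5$. Its local condition at $5$ is thus unramified, so $\delta=0$. As $\Q(\sqrt{-3})$ has class number $1$, we conclude by Lemma \ref{lem_descent}(i) and Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{main_iwasawa}}

Let $N$ be the conductor of $E$. Let $\chi$ and $\chi^*$ be the constituents of $E[p]$, with $\chi$ odd. Add the primes dividing $Np$ to $S$, and let $K$ be one of the fields given by Proposition \ref{prop_lambda}. Let $F$ be a finite layer of $K_\infty/K$. Below, the implied constants depend only on $E$ and $p$. The d\'evissage follows Greenberg--Vatsal \cite{GV}.

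Only finitely many primes of $\Q_\infty$ divide $Np$, so $F$ has $O(n)$ primes dividing $Np$. Write $H^1_{Np}$ for the classes unramified outside $Np$. We have $\dim H^1_\ur(F,\chi)\leq\lambda(K)=O(n)$. At a place $v\nmid p$, the unramified classes have codimension at most $1$ in $H^1(F_v,\chi)$. Hence
\begin{equation}\label{eq_odd}
\dim\{c\in H^1_{Np}(F,\chi):c\text{ is unramified above }p\}=O(n).
\end{equation}
Apply the Greenberg--Wiles formula to $\chi^*$, with no condition at the places dividing $Np$. The local degrees above $p$ cancel against the real places, and we obtain
\begin{equation}\label{eq_even}
\dim H^1_{Np}(F,\chi^*)\leq\dim H^1_\ur(F,\chi)+1+\sum_{v\mid Np}\dim H^2(F_v,\chi^*)=O(n).
\end{equation}

(i) Take $F=K$. It has $n$ places above $p$, and $\dim H^1(\Q_p,\chi)\leq2$. So \eqref{eq_odd} gives $\dim H^1_{Np}(K,\chi)=O(n)$. With \eqref{eq_even}, this gives $\dim H^1_{Np}(K,E[p])=O(n)$, and this group contains $\Sel_p(E/K)$.

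(ii) Consider the classes of $H^1_{Np}(F,E[p])$ which are trivial at all places above $p$. If $\chi$ is a quotient of $E[p]$, their images in $H^1(F,\chi)$ are bounded by \eqref{eq_odd}, and the kernel is bounded by \eqref{eq_even}. If $\chi$ is a submodule, their images in $H^1(F,\chi^*)$ are bounded by \eqref{eq_even}. The kernel then comes from classes of $H^1_{Np}(F,\chi)$ whose restriction at each $v\mid p$ lies in the image of $H^0(F_v,\chi^*)$. That image has dimension at most $1$, so \eqref{eq_odd} applies again. In both cases the classes considered form a space of dimension $O(n)$.

The kernel of $H^1(F_v,E[p])\to H^1(F_v,E[p^\infty])$ has dimension at most $2$. So the $p$-torsion of the fine Selmer group over $F$ also has dimension $O(n)$. Passing to the limit over $F$, the fine Selmer group over $K_\infty$ has finite $p$-torsion. This is Conjecture A.

(iii) Over $\Q_p$, the module $E[p]$ has a ramified line with unramified quotient $D$. For every $v\mid p$, the image in $H^1(F_v,D)$ of a Kummer class is unramified. The hypothesis on $\ker\phi$ says that $\chi$ is unramified at $p$.

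Suppose that $\chi$ is a quotient of $E[p]$. Locally this quotient is $D$. So the image of $\Sel_p(E/F)$ in $H^1(F,\chi)$ is bounded by \eqref{eq_odd}, and the kernel is bounded by \eqref{eq_even}.

Suppose that $\chi$ is a submodule. It maps isomorphically onto $D$. So a class of $H^1_{Np}(F,\chi)$ which maps into $\Sel_p(E/F)$ is unramified above $p$, and the same two bounds apply.

Thus $\dim\Sel_p(E/F)=O(n)$ for every layer $F$. It follows that the dual of $\Sel_{p^\infty}(E/K_\infty)$ is generated over $\Z_p$ by $O(n)$ elements, and that the ranks of the groups $E(F)$ are $O(n)$. The torsion subgroup of $E(K_\infty)$ is finite by Ribet \cite{Ribet}. Let $t$ be its order, and choose a layer $F$ of maximal rank. For $P\in E(K_\infty)$ and $\sigma\in\mathrm{Gal}(K_\infty/F)$, the point $\sigma P-P$ is torsion. Hence $tE(K_\infty)\subset E(F)$, and $E(K_\infty)$ is finitely generated. \qed

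\end{document}
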